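\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\title{\bf Intrinsic volumes in arbitrary normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is shown that, for $1\le k\le n$, the $k$-dimensional Holmes--Thompson area of every $n$-dimensional normed space extends to a continuous, translation invariant valuation if and only if $k\ge n-2$.
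For $k=n-2$ the extension is given by an explicit singular integral.
In particular, every three-dimensional normed space has a mean width, while some four-dimensional ones do not.
We also classify all continuous, translation invariant and $\GL(n)$ invariant bivaluations of a convex body in $\R^n$ and a convex body in the dual space. They form a six-dimensional space for every $n\ge3$.
\end{abstract}

\section{Introduction}

Write $\MK^n$ for the set of nonempty compact convex subsets of $\R^n$, called convex bodies, with the Hausdorff metric.
A function $Z:\MK^n\to\R$ is a valuation if
\begin{align*}
Z(K)+Z(L)=Z(K\cup L)+Z(K\cap L)
\end{align*}
for all $K,L\in\MK^n$ with convex union.
The basic examples are the intrinsic volumes $V_0,\dots,V_n$.
Each $V_k$ extends the $k$-dimensional volume of $k$-dimensional bodies to a continuous, translation invariant valuation on $\MK^n$, and much of Euclidean integral geometry rests on these extensions; see \cite{Had57,Sch14}.

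In this paper we determine the degrees $k$ in which such an extension exists in every normed space.

Let $B$ be the unit ball of a norm $\|\cdot\|$ on $\R^n$ and let $B^\ast$ be its polar body.
If $K\in\MK^n$ lies in a translate of a $k$-dimensional subspace $E$, its Holmes--Thompson area \cite{HT79} is
\begin{align*}
\vol_k^B(K)=\frac{1}{\kappa_k}V_k(K)\,V_k(B^\ast|E).
\end{align*}
Here $B^\ast|E$ is the orthogonal projection of $B^\ast$ onto $E$, and $\kappa_k$ is the volume of the Euclidean unit $k$-ball.
For $k=1$ this is the length, $\vol^B_1([o,x])=\|x\|$.
We say that the norm \emph{has a $k$-th intrinsic volume} if $\vol_k^B$ extends to a continuous, translation invariant valuation on $\MK^n$.
In that case exactly one extension is even and homogeneous of degree $k$, by theorems of McMullen \cite{McM77} and Klain \cite{Kla00}. We denote it by $V_k^B$.

Schneider and Wieacker \cite{SW97} obtained intrinsic volumes of all degrees when $B^\ast$ is a zonoid, and the results of \'Alvarez Paiva and Fernandes \cite{AF98,AF07} provide them for smooth norms with positive curvature.
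In both cases they come from Crofton formulas.
For their role in valuation theory and Finsler geometry, see \cite{Ber07,FW21}.
For an arbitrary norm, $V_n^B$ and $V_{n-1}^B$ are the Holmes--Thompson volume and half the Holmes--Thompson surface area.
To our knowledge, the problem for arbitrary norms has remained open in all degrees $1\le k\le n-2$.
Approximation by smooth norms does not decide it, because an even valuation does not depend continuously on its values on $k$-dimensional bodies \cite{PW13}.

\begin{thm}\label{thm:main}
Let $n\ge3$ and $1\le k\le n$. Every norm on $\R^n$ has a $k$-th intrinsic volume if and only if $k\ge n-2$.
For $n\ge4$, the norm
\begin{align}\label{eq:norm}
\|x\|=\max\Big\{\sqrt{x_1^2+x_2^2+x_3^2},\,|x_4|\Big\}+|x_5|+\dots+|x_n|
\end{align}
has no $k$-th intrinsic volume for any $1\le k\le n-3$.
\end{thm}

The case $k=n-2$ cannot be obtained from a Crofton formula with a signed measure.
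Already for the maximum norm on $\R^3$, such a formula would make the octahedron a generalized zonoid, which it is not \cite[\S3.5]{Sch14}.
We use a singular integral instead.
For polytopes $P,Q$ it reads
\begin{align}\label{eq:poly}
\Phi_{n-2}(P,Q)=\frac{1}{4\pi^2}\sum_{F,G}V_{n-2}(F)V_{n-2}(G)
\int_{\nu(F)}\int_{\nu(G)}\Big[\big((u'\cdot v')^2-t^2\big)\log|t|+2t^2\Big]\,dv\,du,
\end{align}
where $t=u\cdot v$.
The sum runs over the $(n-2)$-dimensional faces $F$ of $P$ and $G$ of $Q$.
The unit outer normals at $F$ and $G$ form arcs $\nu(F)$ and $\nu(G)$ of great circles, and $u',v'$ are their unit tangent vectors.

A \emph{bivaluation} is a function $Z:\MK^n\times\MK^n\to\R$ which is a valuation in each argument.
We call it continuous if it is jointly continuous, and translation invariant if it is so in each argument separately.

\begin{thm}\label{thm:formula}
Let $n\ge3$. The function \eqref{eq:poly} extends to a continuous, translation invariant bivaluation $\Phi_{n-2}$, and
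\begin{align*}
\Phi_{n-2}(K,L)=V_{n-2}(K)\,V_{n-2}(L|E)
\end{align*}
for every $L\in\MK^n$ and every convex body $K$ in an $(n-2)$-dimensional subspace $E$.
Consequently $V_{n-2}^B=\Phi_{n-2}(\cdot,B^\ast)/\kappa_{n-2}$ for every norm.
\end{thm}

It is natural to place the second argument in the dual space.
Accordingly, a bivaluation is called $\GL(n)$ invariant if
\begin{align*}
Z(\phi K,\phi^{-t}L)=Z(K,L)
\end{align*}
for all $\phi\in\GL(n)$, where $\phi^{-t}$ is the inverse transpose.
Bivaluations were used by Ludwig \cite{Lud10} to characterize the Holmes--Thompson surface area.
As long as $L$ is smooth, Alesker's Fourier transform \cite{Ale11} yields invariant pairings of every degree.
Very few of them exist for all convex bodies.

\begin{thm}\label{thm:class}
Let $n\ge3$. A function $Z:\MK^n\times\MK^n\to\R$ is a continuous, translation invariant and $\GL(n)$ invariant bivaluation if and only if there are $c_1,\dots,c_6\in\R$ such that
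\begin{align*}
Z=c_1+c_2\Phi_{n-2}+c_3\Phi_{n-1}+c_4\Phi_n+c_5\Lambda_{n-2}+c_6\Lambda_{n-1}.
\end{align*}
The constants are uniquely determined by $Z$.
\end{thm}

Here $\Phi_n(K,L)=V_n(K)V_n(L)$ and, with $S_K$ the surface area measure of $K$,
\begin{align*}
\Phi_{n-1}(K,L)&=\frac14\iint|u\cdot v|\,dS_K(u)\,dS_L(v),\\
\Lambda_{n-1}(K,L)&=\iint(u\cdot v)\log|u\cdot v|\,dS_K(u)\,dS_L(v).
\end{align*}
The bivaluation $\Lambda_{n-2}$ is an odd companion of $\Phi_{n-2}$, with the sign function in place of the logarithm; see \eqref{eq:defLambda}.

Background material is given in \S\ref{sec:pre}.
In \S\ref{sec:cont} we prove a bound on the mass of nearly orthogonal pairs of normals, uniform over all convex bodies. It makes $\Phi_{n-2}$ and $\Lambda_{n-2}$ continuous.
Their values on lower-dimensional bodies are computed in \S\ref{sec:low}, and their invariance follows.
The tools for the ``only if'' parts are developed in \S\ref{sec:uniq}, and the theorems are proved in \S\ref{sec:proofs}.
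The last section contains three consequences.

\section{Preliminaries and Notation}\label{sec:pre}

For mixed volumes, area measures and the classical theory of valuations, see \cite{Sch14}.
We write $o$ for the origin, $e_1,\dots,e_n$ for the standard basis, and identify $\R^j$ with $\lin\{e_1,\dots,e_j\}$.
For matrices we put $\langle M,N\rangle=\tr(M^tN)$.
The total mass of a measure $\sigma$ is $|\sigma|$.

Let $\Val$ be the space of continuous, translation invariant valuations on $\MK^n$, and let $\Val_k$ consist of those which are homogeneous of degree $k$.
A valuation is even if $Z(-K)=Z(K)$ and odd if $Z(-K)=-Z(K)$.
We use the following known results.
\begin{enumerate}
\item[(V1)] $\Val=\Val_0\oplus\dots\oplus\Val_n$, and the elements of $\Val_1$ are Minkowski additive \cite{McM77}. The space $\Val_0$ consists of the constants, and $\Val_n$ is spanned by $V_n$ \cite{Had57}.
\item[(V2)] Each $Z\in\Val_{n-1}$ has the form $Z(K)=\int f\,dS_K$ with $f\in C(\Sn)$ \cite{McM80}.
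\item[(V3)] An even $Z\in\Val_k$ which vanishes on all bodies of dimension at most $k$ is zero \cite{Kla00}.
\item[(V4)] Any $Z\in\Val_k$ which vanishes on all bodies of dimension at most $k+1$ is zero \cite{Kla95,Sch96}.
\end{enumerate}

We call $K$ \emph{smooth} if its support function $h_K$ is $C^\infty$ away from $o$ and $D^2h_K(u)$ is positive definite on $u^\bot$ for all $u\in\Sn$.
Smooth bodies are dense in $\MK^n$.
For smooth $K$, let $C_K(u)$ be the cofactor matrix of the restriction of $D^2h_K(u)$ to $u^\bot$, extended by $C_K(u)u=o$.
Thus, for a unit vector $\eta\in u^\bot$,
\begin{align}\label{eq:cof}
\eta\cdot C_K(u)\eta=\det\big(D^2h_K(u)|_{u^\bot\cap\eta^\bot}\big),
\end{align}
where the Hessian is restricted as a quadratic form.
The field $C_K$ is divergence free on the sphere \cite{CY76}.
Hence every $C^1$ map $X$ from an open subset of $\R^n$ to $\R^n$ satisfies
\begin{align}\label{eq:div}
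\dv_{\Sn}(C_KX)=\langle DX,C_K\rangle-(X\cdot u)\tr C_K.
\end{align}

The measure in the next lemma is a combination of the local Minkowski tensors of Hug and Schneider \cite{HS14}.
We include a short construction.

\begin{lem}\label{lem:T}
Let $n\ge3$. There is a weakly continuous map $K\mapsto T_K$ from $\MK^n$ to the finite measures on $\Sn$ with positive semidefinite matrix values, such that $T_K$ has density $C_K$ for smooth $K$.
This map is a translation invariant valuation, homogeneous of degree $n-2$, and $T_{-K}$ is the image of $T_K$ under $u\mapsto-u$.
For a polytope $P$ of any dimension and $f\in C(\Sn)$,
\begin{align}\label{eq:TP}
\int f\,dT_P=\sum_{\dim F=n-2}V_{n-2}(F)\int_{\nu(F)}f(u)\,u'\otimes u'\,du,
\end{align}
where $F$ runs over faces of $P$, including $P$ itself.
\end{lem}

\begin{proof}
For smooth $K,L$, the measure $(n-1)S(K[n-2],L;\cdot)$ has density $\langle C_K,D^2h_L\rangle$, where $S$ denotes the mixed area measure.
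Every positive definite form on $u^\bot$ equals $D^2h_L(u)$ for some ellipsoid $L$.
By compactness, there are ellipsoids $L_1,\dots,L_N$ whose Hessians at $u$ span the symmetric matrices annihilating $u$, for every $u\in\Sn$.
The dual frame consists of continuous matrix fields $M_i$ with
$M=\sum_i\langle M,D^2h_{L_i}(u)\rangle M_i(u)$
for all such matrices $M$.
Define
\begin{align*}
dT_K(u)=(n-1)\sum_{i=1}^NM_i(u)\,dS(K[n-2],L_i;u).
\end{align*}
For smooth $K$ the density is $C_K$.
Weak continuity, translation invariance, homogeneity and the valuation property are inherited from mixed area measures.
Positivity and the statement on $T_{-K}$ follow by approximation.

Let $L$ be smooth. If $u$ is in the relative interior of the normal cone of a $j$-face $F$ of $P$, then the face of $P+\varepsilon L$ with normal $u$ is $F+\varepsilon\nabla h_L(u)$.
These faces contribute $\varepsilon^{n-1-j}$ times a fixed measure to $S_{P+\varepsilon L}$.
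For $j=n-2$ that measure is $V_{n-2}(F)\,u'\cdot D^2h_L(u)u'\,du$ on $\nu(F)$.
The coefficient of $\varepsilon$ in $S_{P+\varepsilon L}$ is also $(n-1)S(P[n-2],L;\cdot)$.
Taking $L=L_i$ gives \eqref{eq:TP}.
\end{proof}

Put $\sigma_K=\tr T_K$ and write $dT_K=A_K\,d\sigma_K$.
The density $A_K(u)$ can be taken positive semidefinite with trace $1$.
For a vector field $X$, set
\begin{align*}
\delta_KX(u)=\langle DX(u),A_K(u)\rangle-X(u)\cdot u.
\end{align*}
By \eqref{eq:div} and weak continuity,
\begin{align}\label{eq:stat}
\int_{\Sn}\delta_KX\,d\sigma_K=0
\end{align}
for every $K\in\MK^n$ and every $X\in C^1(\R^n,\R^n)$.

\section{Continuity of the singular integrals}\label{sec:cont}

In this section and the next, $n\ge3$.
The measure $\sigma_K$ may charge a hyperplane. By \eqref{eq:stat}, however, the component of $T_K$ normal to that hyperplane cannot concentrate there.

\begin{lem}\label{lem:slab}
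If $K\in\MK^n$, $w\in\Sn$ and $J\subset\R$ is a closed interval of length $\ell$, then
\begin{align*}
\int\ind\{w\cdot u\in J\}\;w\cdot A_K(u)w\,d\sigma_K(u)\le\ell\,|\sigma_K|.
\end{align*}
\end{lem}

\begin{proof}
Given $\ell'>\ell$, choose a nondecreasing $g\in C^1(\R)$ with $0\le g\le\ell'$ and $g'\ge1$ on $J$.
For $X(u)=g(w\cdot u)w$, identity \eqref{eq:stat} gives
\begin{align*}
\int g'(w\cdot u)\;w\cdot A_K(u)w\,d\sigma_K(u)=\int g(w\cdot u)\,(w\cdot u)\,d\sigma_K(u)\le\ell'|\sigma_K|.
\end{align*}
Now let $\ell'\to\ell$.
\end{proof}

Define a nonnegative measure on $\Sn\times\Sn$ by
\begin{align*}
d\rho_{K,L}(u,v)=\langle A_K(u),A_L(v)\rangle\,d\sigma_K(u)\,d\sigma_L(v).
\end{align*}
In terms of matrix entries, $\rho_{K,L}=\sum_{i,j}T_K^{ij}\otimes T_L^{ij}$.
So $\rho_{K,L}$ is weakly continuous in $(K,L)$ and is a valuation in each argument.

The following estimate is the key step.
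The doubling of one variable in its proof is a familiar device for sublevel sets with respect to Lebesgue measure; see Carbery, Christ and Wright \cite{CCW99}.

\begin{lem}\label{lem:sub}
For all $K,L\in\MK^n$ and $\varepsilon>0$,
\begin{align*}
\rho_{K,L}\{(u,v):|u\cdot v|\le\varepsilon\}\le3\varepsilon^{1/6}|\sigma_K||\sigma_L|.
\end{align*}
\end{lem}

\begin{proof}
For $v\in\Sn$ and a positive semidefinite matrix $M$ of trace $1$, put
\begin{align*}
p(v,M)=\int\ind\{|u\cdot v|\le\varepsilon\}\,\langle A_K(u),M\rangle\,d\sigma_K(u).
\end{align*}
Let $s>0$. Writing $w=u_1-u_2$, we claim that
\begin{align}\label{eq:double}
p(v,M)^2\le2s|\sigma_K|^2+\frac1{s^2}\iint\ind\{|w\cdot v|\le2\varepsilon\}\;w\cdot Mw\;d\sigma_K(u_1)\,d\sigma_K(u_2).
\end{align}
The left side is convex in $M$ and the right side is affine, so we may assume that $M=b\otimes b$ with $b\in\Sn$.
Write $p(v,M)^2$ as an integral over pairs $(u_1,u_2)$.
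The weights $b\cdot A_K(u_i)b$ lie in $[0,1]$.
The pairs with $|w\cdot b|\le s$ contribute at most $2s|\sigma_K|^2$, by Lemma \ref{lem:slab} applied in the direction $b$ to the variable $u_2$.
Every other contributing pair satisfies $|w\cdot v|\le2\varepsilon$ and $1\le(w\cdot b)^2/s^2$.
This proves \eqref{eq:double}.

Take $M=A_L(v)$ and integrate with respect to $\sigma_L$.
For fixed $w\neq o$, Lemma \ref{lem:slab}, now applied to $L$ in the direction $w/|w|$, gives
\begin{align*}
\int\ind\{|w\cdot v|\le2\varepsilon\}\;w\cdot A_L(v)w\,d\sigma_L(v)\le4\varepsilon|w||\sigma_L|\le8\varepsilon|\sigma_L|.
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{align*}
\big(\rho_{K,L}\{|u\cdot v|\le\varepsilon\}\big)^2
\le|\sigma_L|\int p(v,A_L(v))^2\,d\sigma_L(v)
\le\Big(2s+\frac{8\varepsilon}{s^2}\Big)|\sigma_K|^2|\sigma_L|^2.
\end{align*}
For $s=2\varepsilon^{1/3}$ the bracket equals $6\varepsilon^{1/3}$.
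\end{proof}

With $t=u\cdot v$, we now define
\begin{align}
\Phi_{n-2}(K,L)&=\frac1{4\pi^2}\left(\int\log|t|\,d\rho_{K,L}+\iint t^2(2-\log|t|)\,d\sigma_K\,d\sigma_L\right),\label{eq:defPhi}\\
\Lambda_{n-2}(K,L)&=-\frac14\left(\int\sgn t\,d\rho_{K,L}-\iint t^2\sgn t\,d\sigma_K\,d\sigma_L\right).\label{eq:defLambda}
\end{align}
The set $\{t=0\}$ is $\rho_{K,L}$-null by Lemma \ref{lem:sub}.
By \eqref{eq:TP}, definition \eqref{eq:defPhi} agrees with \eqref{eq:poly} for polytopes, with the convention $0\log0=0$.

\begin{lem}\label{lem:cont}
The functions $\Phi_{n-2}$ and $\Lambda_{n-2}$ are finite, continuous and translation invariant bivaluations, homogeneous of degree $n-2$ in each argument.
The first is even and the second is odd in each argument.
\end{lem}

\begin{proof}
The integrands against $\sigma_K\otimes\sigma_L$ are continuous, so only the integrals against $\rho_{K,L}$ need attention.
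For $0<\tau<1$, Lemma \ref{lem:sub} gives
\begin{align*}
\int\big|\log|t|-\log\max\{|t|,\tau\}\big|\,d\rho_{K,L}
=\int_0^\tau\rho_{K,L}\{|t|\le\varepsilon\}\,\frac{d\varepsilon}{\varepsilon}
\le18\tau^{1/6}|\sigma_K||\sigma_L|.
\end{align*}
Likewise, replacing $\sgn t$ by $t/\max\{|t|,\tau\}$ changes the integral by at most $3\tau^{1/6}|\sigma_K||\sigma_L|$.
The truncated integrals are continuous bivaluations, and $|\sigma_K|$ is locally bounded.
Hence $\Phi_{n-2}$ and $\Lambda_{n-2}$ are locally uniform limits of continuous bivaluations.
The other statements follow from Lemma \ref{lem:T}.
\end{proof}

\section{Values on lower-dimensional bodies}\label{sec:low}

Let $w,z$ be orthonormal vectors spanning a plane $U$.
For $v\notin U^\bot$, write the projection of $v$ onto $U$ as $r\xi$, where $r>0$ and
\begin{align*}
\xi=\cos\theta\,w+\sin\theta\,z,\qquad\eta=-\sin\theta\,w+\cos\theta\,z.
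\end{align*}
Fix a smooth body $L$. For $v\in\Sn\setminus U^\bot$, put
\begin{align*}
\alpha=\xi\cdot A_L(v)\xi,\qquad\beta=\eta\cdot A_L(v)\eta,\qquad\gamma=\xi\cdot A_L(v)\eta.
\end{align*}
For a point $u=\cos\varphi\,\xi+\sin\varphi\,\eta$ of the unit circle of $U$, we have $u\cdot v=r\cos\varphi$ and
\begin{align}\label{eq:q}
q(\varphi):=u'\cdot A_L(v)u'-(u\cdot v)^2=\alpha\sin^2\varphi+(\beta-r^2)\cos^2\varphi-\gamma\sin2\varphi.
\end{align}
For a vector field $X=a(r,\theta)\xi+b(r,\theta)\eta$, differentiation in polar coordinates gives
\begin{align}\label{eq:polar}
\delta_LX=\alpha\,\partial_ra+\beta\,\frac{a+\partial_\theta b}{r}+\gamma\Big(\partial_rb+\frac{\partial_\theta a-b}{r}\Big)-ra.
\end{align}
By \eqref{eq:div}, $\delta_LX\,d\sigma_L=\dv_{\Sn}(C_LX)\,dv$.
The fields used below satisfy $|X|=O(r|\log r|)$ and $|DX|=O(|\log r|)$ as $r\to0$.
The divergence theorem applies to them, as one sees by removing the set $\{r<\varepsilon\}$ and letting $\varepsilon\to0$.

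\begin{lem}\label{lem:even}
If $K$ lies in an $(n-2)$-dimensional subspace $E$, then
\begin{align*}
\Phi_{n-2}(K,L)=V_{n-2}(K)V_{n-2}(L|E)
\end{align*}
for every $L\in\MK^n$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cont}, we may assume that $K$ is an $(n-2)$-dimensional polytope and that $L$ is smooth.
Take $U=E^\bot$. By \eqref{eq:TP},
\begin{align*}
\Phi_{n-2}(K,L)=\frac{V_{n-2}(K)}{2\pi}\int m\,d\sigma_L,
\end{align*}
where $m(v)$ is the mean of $q(\varphi)\log|r\cos\varphi|+2r^2\cos^2\varphi$ over $\varphi\in[0,2\pi]$.
The mean of $\log|\cos\varphi|$ is $-\log2$, and the mean of $\cos2\varphi\log|\cos\varphi|$ is $1/2$.
Therefore
\begin{align*}
m=\frac12(\alpha+\beta-r^2)\log\frac r2+\frac14(\beta-r^2-\alpha)+r^2.
\end{align*}
By \eqref{eq:polar}, this equals $\beta+\delta_LX$ with $X=\big(\frac12\log\frac r2-\frac34\big)r\xi$.
The term $\delta_LX$ integrates to zero, so it remains to show that
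\begin{align}\label{eq:flag}
\int\beta\,d\sigma_L=2\pi V_{n-2}(L|E).
\end{align}
This is a flag representation of the projection function, of the kind found in \cite{GHHRW17}. We verify it directly.

Write $v=r(y+\xi)$ with $y\in E$ and $r=(1+|y|^2)^{-1/2}$, so that $dv=r^n\,dy\,d\theta$.
Fix $\theta$. The function $y\mapsto h_L(y+\xi)$ on $E$ has positive definite Hessian, so its gradient is an injective map into $L|E$.
The image contains every relative interior point $x$ of $L|E$.
Indeed, at the point of $L\cap(x+U)$ which is extreme in the direction $\xi$, the body $L$ has an outer normal of the form $y+\xi$.
The Jacobian of the gradient map is $r^{n-2}\det(D^2h_L(v)|_E)$.
The projection of $E$ onto $v^\bot\cap\eta^\bot$ along $v$ multiplies volumes by $r$, and $D^2h_L(v)v=o$.
So by \eqref{eq:cof} the Jacobian is $r^n\,\eta\cdot C_L(v)\eta$.
Thus
\begin{align*}
V_{n-2}(L|E)=\int_E\eta\cdot C_L(v)\eta\;r^n\,dy,
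\end{align*}
and integration over $\theta$ gives \eqref{eq:flag}.
\end{proof}

For a subspace $H$ of dimension at least $2$ and convex bodies $K,L\subset H$, put
\begin{align*}
\Lambda^H(K,L)=\iint(u\cdot v)\log|u\cdot v|\,dS^H_K(u)\,dS^H_L(v),
\end{align*}
where the surface area measures are taken in $H$. Thus $\Lambda^{\R^n}=\Lambda_{n-1}$.
The \emph{area vectors} of a full-dimensional polytope in $H$ are its outer unit facet normals multiplied by the facet areas.
They sum to zero. Hence, for polytopes with area vectors $a_i$ and $b_j$,
\begin{align}\label{eq:entropy}
\Lambda^H(K,L)=\sum_{i,j}(a_i\cdot b_j)\log|a_i\cdot b_j|.
\end{align}

\begin{lem}\label{lem:odd}
If $K$ lies in an $(n-1)$-dimensional subspace $H$, then
\begin{align*}
\Lambda_{n-2}(K,L)=\Lambda^H(K,L|H)
\end{align*}
for every $L\in\MK^n$.
\end{lem}

\begin{proof}
We may assume that $K$ is an $(n-1)$-dimensional polytope and that $L$ is smooth.
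Let $H=z^\bot$ with $z\in\Sn$.
If $F$ is a facet of $K$ with unit normal $w\in H$, then $\nu(F)$ is the half circle from $-z$ through $w$ to $z$.
By \eqref{eq:TP},
\begin{align}\label{eq:half}
-4\Lambda_{n-2}(K,L)=\iint m_w(v)\,d\sigma_L(v)\,dS_K^H(w),
\qquad m_w=\int_{-\pi/2-\theta}^{\pi/2-\theta}q(\varphi)\sgn(\cos\varphi)\,d\varphi.
\end{align}
Fix $w$ and consider the hemisphere $z\cdot v>0$, where $0<\theta<\pi$.
Since $q$ has period $\pi$, \eqref{eq:q} gives
\begin{align*}
m_w&=\int_{-\pi/2}^{\pi/2}q\,d\varphi-2\int_{\pi/2-\theta}^{\pi/2}q\,d\varphi\\
&=\Big(\frac\pi2-\theta\Big)(\alpha+\beta-r^2)-(\alpha-\beta+r^2)\sin\theta\cos\theta+2\gamma\sin^2\theta.
\end{align*}
Let
\begin{align*}
X^+=r\Big(\frac\pi2-\theta-\sin\theta\cos\theta\Big)\xi+r\big(\sin^2\theta+2\log r\big)\eta.
\end{align*}
Substitution in \eqref{eq:polar} shows that
\begin{align*}
m_w=\delta_LX^+-2r^2\sin\theta\cos\theta=\delta_LX^+-2(w\cdot v)|z\cdot v|.
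\end{align*}
Replacing $z$ by $-z$, we obtain a field $X^-$ with $m_w=\delta_LX^--2(w\cdot v)|z\cdot v|$ on the other hemisphere.
On the equator $\Sn\cap H$, the boundary values are
\begin{align*}
X^\pm(v)=\frac\pi2|w\cdot v|\,w\pm2(w\cdot v)\log|w\cdot v|\;z.
\end{align*}
The divergence theorem on the two hemispheres now yields
\begin{align*}
\int m_w\,d\sigma_L=-4\int_{\Sn\cap H}(w\cdot v)\log|w\cdot v|\;z\cdot C_L(v)z\,dv-2\int(w\cdot v)|z\cdot v|\,d\sigma_L(v).
\end{align*}
By \eqref{eq:cof}, $z\cdot C_L(v)z$ is the density of $S^H_{L|H}$.
The last term is linear in $w$, so its integral against $S_K^H$ vanishes.
The lemma follows from \eqref{eq:half}.
\end{proof}

\begin{lem}\label{lem:inv}
The bivaluations $\Phi_{n-2},\Phi_{n-1},\Phi_n,\Lambda_{n-2},\Lambda_{n-1}$ are $\GL(n)$ invariant.
\end{lem}

\begin{proof}
This is clear for $\Phi_n$.
Under $(K,L)\mapsto(\phi K,\phi^{-t}L)$, the area vectors of two polytopes become $|\det\phi|\,\phi^{-t}a_i$ and $|\det\phi|^{-1}\phi b_j$, so the numbers $a_i\cdot b_j$ do not change.
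By continuity, $\Phi_{n-1}$ and $\Lambda_{n-1}$ are invariant.
The same argument shows that $\Lambda^{H'}(\psi K,\psi^{-t}L)=\Lambda^H(K,L)$ for every linear isomorphism $\psi:H\to H'$ of subspaces.

Let $\phi\in\GL(n)$, let $H$ be a subspace, and let $\psi:H\to\phi H$ be the restriction of $\phi$.
Since $h_{\phi^{-t}L}(\phi x)=h_L(x)$, we have $(\phi^{-t}L)|\phi H=\psi^{-t}(L|H)$.
By Lemma \ref{lem:even}, the even valuation
\begin{align*}
K\mapsto\Phi_{n-2}(\phi K,\phi^{-t}L)-\Phi_{n-2}(K,L)
\end{align*}
therefore vanishes on bodies of dimension at most $n-2$. It is zero by (V3).
For $\Lambda_{n-2}$ we use Lemma \ref{lem:odd} and (V4) in the same way.
\end{proof}

\section{An averaging identity and uniqueness}\label{sec:uniq}

Both negative results come from one identity between cones and their planar sections.
Let $W$ be a Euclidean space, let $z\in W$ be a unit vector, and let $J$ be one of the segments $[-z,z]$ and $[o,z]$.
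Let $\Omega$ be the unit sphere of $W\cap z^\bot$, with uniform probability measure $d\omega$.
For $a\ge0$ and $\omega\in\Omega$, put
\begin{align*}
R_a=\conv(a\Omega\cup J),\qquad D_{a,\omega}=\conv(\{\pm a\omega\}\cup J).
\end{align*}

\begin{lem}\label{lem:avg}
Let $\dim W=2m+2$ with $m\ge1$, and let $Y$ be a continuous, translation invariant valuation of degree $1$ on the convex bodies in $W$.
Then $a\mapsto\int_\Omega Y(D_{a,\omega})\,d\omega$ is of class $C^m$ on $(0,\infty)$.
\end{lem}

\begin{proof}
Let $\bar x$ be the projection of $x\in W$ onto $z^\bot$. Then
\begin{align*}
h_{D_{a,\omega}}(x)=\max\{a|\bar x\cdot\omega|,h_J(x)\},\qquad h_{R_a}(x)=\max\{a|\bar x|,h_J(x)\}.
\end{align*}
The absolute value of a coordinate of $\omega$ has density $c_m(1-s^2)^{m-1}$ on $[0,1]$, for a constant $c_m>0$.
Hence
\begin{align*}
\int_\Omega h_{D_{a,\omega}}\,d\omega=c_m\int_0^1h_{R_{as}}(1-s^2)^{m-1}\,ds.
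\end{align*}
Since $Y$ is Minkowski additive, homogeneous and continuous, approximation by Riemann sums gives
\begin{align*}
\int_\Omega Y(D_{a,\omega})\,d\omega=c_ma^{1-2m}\int_0^aY(R_b)(a^2-b^2)^{m-1}\,db.
\end{align*}
The last integral can be differentiated $m-1$ times in $a$ without boundary terms.
As $Y(R_b)$ is continuous in $b$, the result is of class $C^1$.
\end{proof}

For $d\ge2$, let $\MB^d$ be the space of continuous, translation invariant and $\GL(d)$ invariant bivaluations on $\MK^d\times\MK^d$.
If $Z\in\MB^d$, then $Z(sK,tL)$ is a polynomial in $s,t\ge0$ by (V1).
Its coefficients belong to $\MB^d$, since they are fixed linear combinations of finitely many of its values.
Invariance under dilations removes the coefficients of $s^it^j$ with $i\ne j$.
Invariance under $x\mapsto-x$ gives $Z(-K,L)=Z(K,-L)$.
Thus
\begin{align}\label{eq:decomp}
\MB^d=\bigoplus_{k=0}^d\big(\MB_k^{d,+}\oplus\MB_k^{d,-}\big),
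\end{align}
where the elements of $\MB_k^{d,\pm}$ are homogeneous of degree $k$ and even, respectively odd, in each argument.
By (V1), $\MB_0^{d,-}=\MB_d^{d,-}=\{0\}$.

The next lemma uses the linear maps which fix a lower-dimensional body.
The same device appears for covariant body-valued valuations in \cite{Lud05} and for function-valued ones in \cite{Li21}.

\begin{lem}\label{lem:proj}
If $Z\in\MB^d$ and $K$ lies in a subspace $E$, then $Z(K,L)=Z(K,L|E)$ for all $L\in\MK^d$.
\end{lem}

\begin{proof}
Let $\phi_s$ be the identity on $E$ and multiplication by $s$ on $E^\bot$.
Then $\phi_sK=K$, and $\phi_s^{-t}L\to L|E$ as $s\to\infty$.
\end{proof}

Let $\Delta_a=\conv\{\pm ae_1,e_2\}$ for $a>0$.
Its area vectors in $\R^2$ are $(0,-2a)$ and $(\pm1,a)$, so \eqref{eq:entropy} gives
\begin{align}\label{eq:tri}
\Lambda^{\R^2}(\Delta_a,\Delta_1)=2(a+1)\log(a+1)+2(a-1)\log|a-1|-4a\log a.
\end{align}
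In particular $\Lambda^{\R^2}\ne0$.

\begin{lem}\label{lem:plane}
The space $\MB_1^{2,-}$ is spanned by $\Lambda^{\R^2}$.
\end{lem}

\begin{proof}
The proof of Lemma \ref{lem:inv} shows that $\Lambda^{\R^2}\in\MB_1^{2,-}$, so it suffices to bound the dimension by $1$.
Let $Z\in\MB_1^{2,-}$. It is Minkowski additive in each argument.
Every $h\in C^2(S^1)$ is the difference of the support functions $h+c$ and $c$, where $c=\max|h|+\max|h''|$.
Hence $Z$ extends to a bilinear form on $C^2(S^1)$.
This form is bounded, because $Z$ is bounded on compact sets.
We complexify it and put $\chi_m(\theta)=e^{im\theta}$.

Invariance under $\mathrm{O}(2)$ shows that $Z(\chi_m,\chi_l)=0$ unless $l=-m$, and that $z_m=Z(\chi_m,\chi_{-m})$ satisfies $z_m=z_{-m}$.
Oddness gives $z_m=0$ for even $m$, and translation invariance gives $z_1=0$.
Now differentiate the invariance under $\mathrm{diag}(e^s,e^{-s})$ at $s=0$.
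For smooth $h,g$ we obtain $Z(\mathcal Dh,g)=Z(h,\mathcal Dg)$, where $\mathcal Dh=h\cos2\theta-h'\sin2\theta$.
Since
\begin{align*}
2\mathcal D\chi_m=(1-m)\chi_{m+2}+(1+m)\chi_{m-2},
\end{align*}
the choice $h=\chi_m$, $g=\chi_{-m-2}$ gives $(1-m)z_{m+2}=(m+3)z_m$.
So $z_3$ determines all $z_m$.
Bodies whose support functions are trigonometric polynomials are dense in $\MK^2$, and therefore $z_3$ determines $Z$.
\end{proof}

\begin{lem}\label{lem:reduce}
Let $1\le k\le n-1$ and $I=[o,e_3]+\dots+[o,e_{k+1}]$, where $I=\{o\}$ for $k=1$.
For every $Z\in\MB_k^{n,-}$ there is a constant $c(Z)$ such that
\begin{align*}
Z(K+I,L+I)=c(Z)\,\Lambda^{\R^2}(K,L)
\end{align*}
for all $K,L\in\MK^2$. If $c(Z)=0$, then $Z=0$.
\end{lem}

\begin{proof}
The left side belongs to $\MB^2$, and it is odd because $-I$ is a translate of $I$.
The first statement follows from \eqref{eq:decomp} and Lemma \ref{lem:plane}.

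Suppose that $c(Z)=0$. We first work in $\R^{k+1}$.
Call the sum of a triangle and a $(k-1)$-dimensional parallelotope in complementary subspaces a \emph{prism}.
Three of its area vectors, $a_1,a_2,a_3$, are orthogonal to the parallelotope. They sum to zero and span a plane.
The other area vectors come in opposite pairs.
Every triple with sum zero which spans a plane arises in this way, from a triangle in that plane and a unit cube orthogonal to it.

For fixed $L$, (V2) gives $Z(K,L)=\int f\,dS_K$. We may take $f$ odd, and we extend it positively homogeneously of degree $1$.
For a prism $K$,
\begin{align*}
Z(K,L)=f(a_1)+f(a_2)+f(a_3).
\end{align*}
So this value depends on $K$ only through the triple.
If it vanishes for all prisms, then $f$ is additive, hence linear, and $Z(\cdot,L)=0$.
Both remarks hold for the second argument as well.

Let $K,L$ be prisms whose triples span planes $U,U'$ with $U^\bot\cap U'=\{o\}$.
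Choose $\phi\in\GL(k+1)$ with $\phi U'=\R^2$ and $\phi(U^\bot)=(\R^2)^\bot$.
Then the triples of $\phi K$ and $\phi^{-t}L$ both lie in $\R^2$.
They are the triples of $K'+I$ and $L'+I$ for some triangles $K',L'\subset\R^2$.
Hence $Z(K,L)=Z(K'+I,L'+I)=0$.
By continuity, $Z$ vanishes on all pairs of prisms, and thus on all pairs of bodies in $\R^{k+1}$.

By Lemma \ref{lem:proj} and orthogonal invariance, $Z(K,L)=0$ for all $K,L\in\MK^n$ with $\dim K\le k+1$.
Now (V4) gives $Z=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:class}}\label{sec:proofs}

Theorem \ref{thm:formula} is contained in Lemmas \ref{lem:cont} and \ref{lem:even}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k\in\{n-2,n-1,n\}$ and $K$ in a $k$-dimensional subspace $E$, we have
\begin{align}\label{eq:klain}
\Phi_k(K,L)=V_k(K)V_k(L|E).
\end{align}
This is the definition for $k=n$, Cauchy's projection formula for $k=n-1$, and Theorem \ref{thm:formula} for $k=n-2$.
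So $\Phi_k(\cdot,B^\ast)/\kappa_k$ is a $k$-th intrinsic volume.

Now let $1\le k\le n-3$, and suppose that $Z\in\Val$ extends $\vol_k^B$ for the norm \eqref{eq:norm}.
Here $B^\ast$ is the product of a double cone in $\R^4$ and the cube $[-1,1]^{n-4}$.
Put $I'=[o,e_5]+\dots+[o,e_{k+3}]$, with $I'=\{o\}$ for $k=1$.
For $x\in\R^4$,
\begin{align*}
Z([o,x]+I')=\frac{2^k}{\kappa_k}\|x\|.
\end{align*}
Let $Y$ be the component of degree $1$ of the valuation $K\mapsto2^{-k}\kappa_kZ(K+I')$ on $\MK^4$.
Then $Y([o,x])=\|x\|$.
Apply Lemma \ref{lem:avg} with $W=\R^4$, $z=e_4$ and $J=[-z,z]$.
The rhombus $D_{a,\omega}$ is a translate of $[o,z+a\omega]+[o,z-a\omega]$, so
\begin{align}\label{eq:rhomb}
Y(D_{a,\omega})=\|z+a\omega\|+\|z-a\omega\|.
\end{align}
The right side equals $2\max\{a,1\}$, which is not differentiable at $a=1$.
This contradicts Lemma \ref{lem:avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
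The six functions belong to $\MB^n$ by Lemmas \ref{lem:cont} and \ref{lem:inv} and the standard properties of surface area measures.
They lie in different summands of \eqref{eq:decomp}. We determine these summands.

Let $Z\in\MB_k^{n,+}$. For $k=0$ it is constant.
For $k\ge1$, Lemma \ref{lem:proj} and (V1), applied in a $k$-dimensional subspace $E$, give
\begin{align*}
Z(K,L)=c\,V_k(K)V_k(L|E)
\end{align*}
for $K\subset E$. By orthogonal invariance, $c$ does not depend on $E$.
If $k\ge n-2$, then $Z=c\,\Phi_k$ by \eqref{eq:klain} and (V3), and $\Phi_k\neq0$.
If $k\le n-3$ and $c\ne0$, then $Z(\cdot,B^\ast)/(c\kappa_k)$ is a $k$-th intrinsic volume for the norm \eqref{eq:norm}, contrary to Theorem \ref{thm:main}.
So $c=0$, and $Z=0$ by (V3).

It remains to treat $\MB_k^{n,-}$ for $1\le k\le n-1$.
By Lemma \ref{lem:reduce}, this space has dimension at most $1$.
From \eqref{eq:entropy} and Lemma \ref{lem:odd} we get $c(\Lambda_{n-1})=c(\Lambda_{n-2})=1$.
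This settles the cases $k=n-1$ and $k=n-2$.

Let $k\le n-3$ and $Z\in\MB_k^{n,-}$.
Take $I$ as in Lemma \ref{lem:reduce}, and put $W=\lin\{e_1,e_2,e_{k+2},e_{k+3}\}$, which is orthogonal to $I$.
For bodies in $W$, the function $(K,L)\mapsto Z(K+I,L+I)$ is a continuous, translation invariant and $\GL(W)$ invariant bivaluation.
Its component $Z_1$ of degree $1$ equals $c(Z)\Lambda^{\R^2}$ on pairs of bodies in $\R^2$.
Apply Lemma \ref{lem:avg} with $z=e_2$, $J=[o,z]$ and $Y=Z_1(\cdot,R_1)$.
The cone $R_1$ is invariant under rotations about $z$. Moreover $R_1|\R^2=\Delta_1$ and $D_{a,e_1}=\Delta_a$.
So Lemma \ref{lem:proj} gives
\begin{align*}
Y(D_{a,\omega})=Z_1(\Delta_a,R_1)=c(Z)\,\Lambda^{\R^2}(\Delta_a,\Delta_1)
\end{align*}
for all $\omega\in\Omega$.
The function \eqref{eq:tri} is not differentiable at $a=1$.
Hence $c(Z)=0$, and $Z=0$ by Lemma \ref{lem:reduce}.
\end{proof}

\section{Further results}

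Holmes and Thompson \cite{HT79} showed that their surface area is unchanged when a symmetric body and the unit ball are interchanged and replaced by their polars.
The same holds in the next degree, with no regularity assumption.

\begin{cor}
Let $n\ge3$. The value $V_{n-2}^B(K)$ is jointly continuous in $K$ and the unit ball $B$.
If $K$ is also the unit ball of a norm, then
\begin{align*}
V_{n-2}^B(K)=V_{n-2}^{K^\ast}(B^\ast).
\end{align*}
\end{cor}

\begin{proof}
Both statements follow from Theorem \ref{thm:formula}, since polarity is continuous and \eqref{eq:defPhi} is symmetric in $K$ and $L$.
\end{proof}

An even $Z\in\Val_j$ restricts to a multiple $\mathrm{Kl}_Z(E)V_j$ of volume on each $j$-dimensional subspace $E$.
We say that $Z$ \emph{has a continuous Fourier transform} if there is an even $\hat Z\in\Val_{n-j}$ with $\mathrm{Kl}_{\hat Z}(E)=\mathrm{Kl}_Z(E^\bot)$ for all $E$.
Smooth even valuations have this property \cite{Ale11}.
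For mixed volumes it depends on the degree.

\begin{cor}
Let $n\ge3$. For all $L_1,\dots,L_{n-2}\in\MK^n$, the even part of the mixed volume $K\mapsto V(K[2],L_1,\dots,L_{n-2})$ has a continuous Fourier transform.
For $3\le j\le n-1$, there is an origin-symmetric $L\in\MK^n$ such that $K\mapsto V(K[j],L[n-j])$ has none.
\end{cor}

\begin{proof}
Let $\dim E=n-j$ and $K\subset E^\bot$.
Then $\binom nj V(K[j],L_1,\dots,L_{n-j})$ equals $V_j(K)$ times the mixed volume of $L_1|E,\dots,L_{n-j}|E$ in $E$ \cite[Theorem 5.3.1]{Sch14}.
For $j=2$, Theorem \ref{thm:formula} and polarization show that the Fourier transform is
\begin{align*}
K\mapsto\frac{2}{n!}\sum_{\emptyset\ne N\subset\{1,\dots,n-2\}}(-1)^{n-|N|}\,\Phi_{n-2}\Big(K,\sum_{i\in N}L_i\Big).
\end{align*}
For $j\ge3$, let $L$ be the polar of the unit ball of \eqref{eq:norm} and use Theorem \ref{thm:main} with $k=n-j$.
\end{proof}

Finally, no fixed finite order of differentiability guarantees intrinsic volumes in all dimensions.

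\begin{cor}
For every $m\ge2$, there are norms on $\R^{2m+4}$, arbitrarily close to the Euclidean norm in $C^m(S^{2m+3})$, which have no first intrinsic volume.
\end{cor}

\begin{proof}
Let $z$ be a unit vector, and let $g\in C^m(\R)$ be even but not of class $C^{m+1}$ on $(0,1)$.
Since $m\ge2$, the function $\|x\|=|x|\big(1+\varepsilon g(x\cdot z/|x|)\big)$ is a norm for small $\varepsilon>0$.
Suppose that it has a first intrinsic volume, and put $Y=V_1^B$.
With $J=[-z,z]$, formula \eqref{eq:rhomb} gives
\begin{align*}
Y(D_{a,\omega})=2\sqrt{1+a^2}\,\Big(1+\varepsilon g\big((1+a^2)^{-1/2}\big)\Big).
\end{align*}
This is not of class $C^{m+1}$ on $(0,\infty)$, which contradicts Lemma \ref{lem:avg}.
\end{proof}

\end{document}
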